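# Loop models on random maps via nested loops: ridge interactions and a two-parameter family of critical exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a fully-packed twofold loop model on random planar maps in which the loops are oriented and interact along ridges. It extends to real $(n_1,n_2)$ the Domany–Riedel model of two coupled Potts spins, whose special cases include the Potts, $O(n)$ and six-vertex models. Its nested loop equations are non-linear. For $1<n_1,n_2<2$ and every admissible strength of the interaction, we determine all possible perimeter exponents at the radius of convergence. There are three generic phases, separated by non-generic critical points. At these points the two colors have exponents $\theta$ and $1/\theta$, where $\theta$ solves a transcendental system interpolating between the Potts, dilute $O(n)$ and dense $O(n)$ values. The proof replaces the usual elliptic parametrization by a quasiconformal deformation of a cubic curve. No scaling assumption is made.

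## 1. Introduction

A critical statistical model changes the large-scale geometry of the random planar map that carries it. The simplest witness of this change is the perimeter exponent $\nu$, defined by the behavior $\gamma^\ell\ell^{-1-\nu}$ of the partition function with a boundary of large length $\ell$. It equals $1/2$ away from criticality and $3/2$ at generic critical points. Other values signal a non-generic critical point.

The main source of such points is the $O(n)$ loop model [3], for which $\nu=1\pm b$ with $n=2\cos\pi b$. Borot, Bouttier and Guitter explained its solution by decomposing along nested loops [1]. In [2] they treated *twofold* models, whose domains are alternately red and green, and in particular the Potts model with $Q=n^2$. Giving the two colors different weights moves the critical points, but the equations stay linear and the exponents stay those of the $O(n)$ model. Much is now proved for these universality classes, including exponents [4,5] and, according to the recent preprint [6], metric scaling limits.

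The dense exponent $1-b$ is, however, expected to be unstable under a *cubic* perturbation, which lets loops merge at four-valent junctions. This has been studied numerically on regular lattices [7,8]. With junctions and domain symmetry breaking, the twofold model becomes the Domany–Riedel model [9], in the form given by Lis [10]: a primal and a dual Potts model whose domain walls may not cross. Its two state numbers $n_1,n_2$ no longer enter only through their product. To our knowledge, the exponents of the resulting transitions for negative junction weight have not been determined for generic $(n_1,n_2)$, on any lattice.

Here we determine the perimeter exponents on random maps for $1<n_1,n_2<2$. The answer is given by the unique solution of

$$
\frac{2-n_1}{n_1}\cot\pi\theta=-\cot\theta\omega,\qquad
\frac{2-n_2}{n_2}\cot\frac{\pi}{\theta}=-\cot\omega,
\tag{1.1}
$$

with $1<\theta<3/2$ and $0<\omega<\pi/2$. We prove that critical points with exponents $(\theta,1/\theta)$ exist, and that up to exchanging colors they are the only non-generic ones.

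Some ingredients have precedents. The recursion (3.3) is a combinatorial form of the planar Schwinger–Dyson equation of the Langmann–Szabo–Zarembo model, see [15]. It leads to an inversion relation like that of Matytsin [11]. Such relations were used for the Potts model by Daul and Zinn-Justin [12,13], where reciprocal exponents already appear. Matrix models on regular trees were studied by Boulatov [14]. Our main new step is to recast the non-linear equations as a problem about a *linear* family of quasiregular maps. Such families are familiar from planar conductivity equations [17,18]. Counting zeros in them gives the existence of the exponents as well as their values.

Section 2 defines the model and states the result. Section 3 derives the functional equations. Section 4 builds their spectral curve and follows it until it degenerates. Section 5 computes the exponents and establishes the phase diagram. Section 6 lists open questions.

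## 2. Twofold loop models with ridges

### 2.1. Definition

Colors are denoted by $i=1$ (red) and $i=2$ (green), and $\bar\imath=3-i$. As in [2], consider a rooted planar map with colored vertices such that:

- the root face has degree $\ell$, and all its vertices have color $i$;
- every other face is a triangle with vertices of both colors.

Joining the midpoints of the two bichromatic edges of each triangle produces a fully-packed configuration of loops. The exterior of a loop is the side containing the root face.

We view the loops as level lines. Each is declared *uphill* or *downhill*, according to whether its interior or its exterior is the higher side. A monochromatic edge between two triangles is a *ridge* if it lies on the higher side of both arcs crossing these triangles. The weights are:

- $u_j$ per vertex of color $j$;
- $h_j$ per edge of color $j$, lowered to $h_j-\lambda$ if it is a ridge;
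- $1$ per downhill loop, and $n_j-1$ per uphill loop whose outer side has color $j$.

Throughout, we fix $1<n_1,n_2<2$ and $r_1,r_2>0$, set $u_j=r_jt$, and take $(h_1,h_2,\lambda)$ in

$$\mathcal P=\{0<\lambda\le\min(h_1,h_2)\}.$$

All weights are then non-negative. Let $F_{i,\ell}$ be the resulting generating function, with $F_{i,0}=u_i$, and let

$$W_i(x)=\sum_{\ell\ge0}F_{i,\ell}\,x^{-\ell-1}.$$

At $\lambda=0$, summing over orientations gives a weight $n_j$ per loop. By Euler's formula this is the fully-packed model of [2] without bending energy, with $n=\sqrt{n_1n_2}$, up to a change of local weights.

### 2.2. Nets and coupled Potts spins

Expand the ridge weights by marking a subset of the ridges, with weight $-\lambda$ each. Erase each marked ridge, and join the two arcs in the resulting square at a four-valent *junction*. The loops merge into connected *nets*, whose faces are properly bicolored. A loop without junctions also counts as a net.

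**Lemma 1.** *The model is equivalent to the model of unoriented nets with weights $u_j$ per vertex, $h_j$ per monochromatic edge, $-\lambda$ per junction, and $n_j$ per net whose outer face has color $j$.*

*Proof.* All loops merged into one net have the same color on their higher side. Conversely, this color determines the erased edges and the orientations.

If the higher color is $j$, the loops surround the faces of color $\bar\jmath$. They are all downhill, with total weight $1$. Otherwise the loops are the boundaries of the faces of color $j$. Only the boundary of the outer face is then uphill, and the total weight is $n_j-1$. ∎

For integer $n_1,n_2$, the net weights also arise from spins. Put $n_2$-state spins $\sigma$ on the red vertices of a quadrangulation and $n_1$-state spins $\tau$ on its green vertices. Give each square the weight

$$h_1\delta_{\sigma\sigma'}+h_2\delta_{\tau\tau'}-\lambda\,\delta_{\sigma\sigma'}\delta_{\tau\tau'}.$$

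After expansion, each net with a red outer face creates one free green spin, and vice versa. This is the model of [10], with $(q,q')=(n_2,n_1)$ and $(a,b)=(h_1,h_2)/(h_1+h_2-\lambda)$. Our domain $\mathcal P$ is its whole regime $a,b\le1<a+b$.

### 2.3. The phase diagram

Set

$$k_i=\frac{2-n_i}{n_i}\in(0,1),\qquad L_i(w)=k_i\operatorname{Re}w+\mathrm i\operatorname{Im}w,\qquad A_i(v)=\arg L_i(e^{\mathrm iv}).$$

Each $A_i$ is an increasing homeomorphism of $[0,\pi]$, with $\cot A_i(v)=k_i\cot v$. The system (1.1) reads

$$A_1(2\pi-\pi\theta)=\theta\omega,\qquad \omega=A_2(\pi-\pi/\theta).\tag{2.1}$$

For $\theta\in[1,2]$, the left side of the first equation decreases from $\pi$ to $0$, while its right side increases from $0$. There is therefore a unique root $\theta(n_1,n_2)$. It lies in $(1,3/2)$ because $A_2(\pi/3)>\pi/3$.

Let $t_c$ be the supremum of the $t$ for which all $F_{i,\ell}$ are finite.

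**Theorem.** *For every point of $\mathcal P$ we have $0<t_c<\infty$. At $t=t_c$, all $F_{i,\ell}$ are finite and*

$$F_{i,\ell}=\gamma_i^{\,\ell}\,\ell^{-1-\nu_i+o(1)}\qquad(\ell\to\infty).$$

*With $\theta=\theta(n_1,n_2)$ and $\theta'=\theta(n_2,n_1)$, the domain $\mathcal P$ splits into five sets:*

| set | $\mathcal O_1$ | $\mathcal C_1$ | $\mathcal D$ | $\mathcal C_2$ | $\mathcal O_2$ |
|---|---|---|---|---|---|
| $\nu_1$ | $3/2$ | $\theta$ | $3/2$ | $1/\theta'$ | $1/2$ |
| $\nu_2$ | $1/2$ | $1/\theta$ | $3/2$ | $\theta'$ | $3/2$ |

*They have the following properties.*

1. *The sets $\mathcal O_1,\mathcal D,\mathcal O_2$ are relatively open, and $\mathcal O_i$ contains all points with $h_i/h_{\bar\imath}$ large enough. Every path from $\mathcal O_1$ to $\mathcal O_2$ meets $\mathcal C_1$, $\mathcal D$ and $\mathcal C_2$.*
2. *Outside $\mathcal D$, we have $F_{i,\ell}\sim c_i\gamma_i^{\,\ell}\ell^{-1-\nu_i}$ with $c_i>0$.*
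3. *The mean number of vertices with a boundary of color $i$ and length $\ell$ is $\ell^{2+o(1)}$ if $\nu_i>1$, and $\ell^{2\nu_i+o(1)}$ if $1/2<\nu_i<1$.*

On the four sides of the square of parameters, (1.1) reduces to known values.

- As $n_1\to1$, we get $n_2=4\cos^2(\pi/\theta)$, the Potts model with $Q=n_2$.
- As $n_2\to2$, we get $\omega=\pi/2$ and $n_1=-2\cos\pi\theta$, the dilute $O(n_1)$ exponent.
- As $n_1\to2$, we get $n_2=-2\cos(\pi/\theta)$, so that $1/\theta$ is the dense $O(n_2)$ exponent.
- As $n_2\to1$, we get $(\theta,1/\theta)=(3/2,2/3)$, the exponents of pure gravity and of percolation.

Inside the square the values differ from these. For example $\theta(3/2,3/2)\approx1.358$, whereas $n=3/2$ gives $1+b\approx1.230$ and $1/(1-b)\approx1.299$.

A color-symmetric model must lie in $\mathcal D$. Thus any $\lambda>0$ replaces the self-dual Potts critical point by an intermediate phase, bounded by points of $\mathcal C_1$ and $\mathcal C_2$.

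## 3. The nested loop approach

### 3.1. The gasket decomposition

Let $\langle\cdot\rangle_i$ be the linear form sending $x^\ell$ to $F_{i,\ell}$. Each strand of a net crosses an arbitrary sequence of red-facing and green-facing triangles. We give it the weight $1/(1-x-y)$, where $x$ and $y$ record contour lengths in the red and green faces that it borders. Filling a face of color $i$ with an arbitrary configuration amounts to applying $\langle\cdot\rangle_i$ to its variable.

Let $G(x,y)$ count nets with a marked point, which cuts one strand into two. The two faces incident to the mark are left unfilled and carry the variables $x,y$. All other faces are filled, and the factor $n_j$ of the marked net is omitted. Set

$$f_1(x)=\langle G(x,\cdot)\rangle_2,\qquad f_2(y)=\langle G(\cdot,y)\rangle_1,\qquad f_i(x)=\sum_{m\ge0}f_{i,m}x^m.$$

Removing the outermost nets and their contents leaves the *gasket*, a map of color $i$. The filling of each of its faces is rooted at an outward-facing triangle, which we use as the mark. A face of degree $m+1$ thus has weight $n_if_{i,m}$. Tutte's equation for the gasket is

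$$F_{i,\ell+1}=h_i\Big(\sum_{m=0}^{\ell-1}F_{i,m}F_{i,\ell-1-m}+n_i\sum_{m\ge0}f_{i,m}F_{i,\ell+m}\Big).\tag{3.1}$$

By the proof of Lemma 1, $(n_i-1)f_{i,m}$ is the total weight, in the oriented model, of a rooted uphill loop of outer length $m+1$ together with its interior. So $f_{i,m}$ is a series in $t$ with non-negative coefficients. The loop around a single vertex gives

$$f_{i,m}\ge u_{\bar\imath}.\tag{3.2}$$

The series $G$ satisfies

$$(1-x-y)G(x,y)=1-\lambda f_1(x)G(x,y)-\lambda\Big\langle\frac{G(x,y)-G(x',y)}{x-x'}\Big\rangle_1,\tag{3.3}$$

where the bracket acts on $x'$. To see this, follow the net from the mark with the red face on the left. Multiplication by $1-x-y$ removes the first strand. If there is no junction, we get $1$. Otherwise, smooth the first junction so as to merge its two red corners, and move the mark there.

- If both corners belong to the unfilled red face, the net splits into two components, counted by $G$ and $f_1$.
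- Otherwise we obtain one net with a second mark on its unfilled red face. Along that face, strands carry $x'$ before the second mark and $x$ after it. By the Leibniz rule, the sum over positions of the second mark is the divided difference in (3.3).

Both operations are reversible, which proves (3.3).

### 3.2. The functional equations

Define

$$V_i'(x)=x/h_i-n_if_i(x),\qquad s_i=f_i+W_i,\qquad \xi_i(x)=1-x+\lambda s_i(x).$$

We call functions $(W_i,f_i)_{i=1,2}$, commuting with complex conjugation, a *regular solution* if they have the following two properties.

**(R1)** $W_i$ is holomorphic outside an interval $J_i=[\gamma_i^-,\gamma_i]$, and $W_i\sim u_i/x$ at infinity. Near $J_i$,

$$2W_i(x)=V_i'(x)-M_i(x)\sqrt{(x-\gamma_i^-)(x-\gamma_i)},$$

with $M_i$ holomorphic, and positive on $J_i$.

**(R2)** There are conjugation-symmetric analytic Jordan curves $C_i$ on the Riemann sphere, crossing the extended real line at $\infty$ and at one point to the right of $J_i$. If $U_i$ is the side containing $J_i$, then $f_i$ is holomorphic near $\overline U_i$ and $f_i(\infty)=0$. The map $\xi_1$ sends $C_1$ onto $C_2$, and near $C_1$

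$$\xi_2\circ\xi_1=\mathrm{id}.\tag{3.4}$$

In particular $W_i$ is the Stieltjes transform of the density

$$\rho_i(x)=\frac{M_i(x)}{2\pi}\sqrt{(x-\gamma_i^-)(\gamma_i-x)},$$

and on $J_i$ we have

$$W_i(x+\mathrm i0)+W_i(x-\mathrm i0)+n_if_i(x)=x/h_i.\tag{3.5}$$

As $\lambda\to0$, (3.4) yields $f_i(x)=W_{\bar\imath}(1-x)$, and we recover the linear equations of [2].

**Lemma 2.** *For small $t$, the generating functions form a regular solution.*

*Proof.* A configuration with $E$ monochromatic edges has $E+1$ vertices and $E\ge\ell/2$. There are at most $C^E$ such configurations. Hence $F_{i,\ell}\le Ct(C\sqrt t)^\ell$ for small $t$, and

$$t_c\ge c/\max(h_1,h_2),\tag{3.6}$$

where $c>0$ depends only on $r_1,r_2$.

A marked net with $j$ junctions has $2j+1$ strands and $j$ filled faces, and there are at most $C^j$ such nets. Fix a small $\varepsilon>0$. As $t\to0$, it follows that:

- $W_i=O(t)$ for $|x|>\varepsilon$;
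- $G=(1-x-y)^{-1}+O(t)$ for $|x|+|y|<1-\varepsilon$;
- $f_i$ is holomorphic and $O(t)$ for $|1-x|>\varepsilon$, and vanishes at infinity.

Equation (3.1) says that $(V_i'-2W_i)^2=V_i'^2-4P_i$, where $P_i=u_i/h_i+O(t^2)$ is holomorphic in $|x|<1/2$. The right side has exactly two zeros there. They are real, simple and equal to $\pm2\sqrt{h_iu_i}+O(t)$. This gives (R1).

Equation (3.3) reads $(\xi_1(x)-y)G=E_1$, where

$$E_1=1+\lambda\big\langle G(x',y)/(x-x')\big\rangle_1 .$$

Symmetrically, $(\xi_2(y)-x)G=E_2$. Both $E_i$ are holomorphic and equal to $1+O(t)$ for $\varepsilon<|x|,|y|<1-2\varepsilon$. The identity

$$(\xi_1(x)-y)E_2=(\xi_2(y)-x)E_1$$

extends to this domain. It gives (3.4) near $x=1/2$, hence by continuation along $C_1=\{\operatorname{Re}x=1/2\}\cup\{\infty\}$. Take $C_2=\xi_1(C_1)$. ∎

### 3.3. Consequences of positivity

Let $(0,T)$ be the maximal interval to which this solution extends as a family of regular solutions analytic in $t$. By Pringsheim's theorem, the series $F_{i,\ell}$ converge on $(0,T)$ and are the moments of $\rho_i$. Their non-negativity forces $\gamma_i\ge|\gamma_i^-|$, so $0\in U_i$.

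Likewise, the series $f_{i,m}$ converge and are the Taylor coefficients of $f_i$ at $0$. By Pringsheim's theorem in $x$, this Taylor series has radius larger than $\gamma_i$. By (3.2), its radius is at most $1$.

Let $\mu_i$ be the arcsine probability law on $J_i$. The standard one-cut formulas [19], equivalent to (R1) when $M_i>0$, are

$$\int V_i'\,d\mu_i=0,\qquad \int xV_i'\,d\mu_i=2u_i,\qquad M_i(x)=\int\frac{V_i'(x)-V_i'(y)}{x-y}\,d\mu_i(y).\tag{3.7}$$

The arcsine and semicircle laws on $J_i$ have non-negative moments. So $1/h_i-M_i(x)$ is a power series with non-negative coefficients, and its linear coefficient is at least $u_{\bar\imath}$. Using the first equation of (3.7) and $\int\rho_i=u_i$, we obtain

$$\gamma_i<1,\qquad \gamma_i+\gamma_i^-\ge2h_iu_{\bar\imath},\qquad |J_i|\ge4\sqrt{h_iu_i},\qquad M_i(x)\ge u_{\bar\imath}(\gamma_i-x)\ \text{ on }J_i.\tag{3.8}$$

In particular $T<\infty$, and all $F_{i,\ell}$ are finite at $T$.

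## 4. General solution of the functional equations

### 4.1. Pencils of quasiregular maps

We use the following classical facts [17].

- A non-constant $K$-quasiregular map is $g\circ\phi$, with $g$ meromorphic and $\phi$ a $K$-quasiconformal homeomorphism. It obeys the maximum and argument principles, and isolated bounded singularities are removable.
- Locally bounded families of $K$-quasiregular maps are normal, with $K$-quasiregular or constant limits. Normalized $K$-quasiconformal homeomorphisms form a compact family.
- If $H$ has a zero of local degree $d$ at $0$, then $H=\phi^d$ locally. On small circles $|z|=r$ we have $\max|H|\le C\min|H|$ and $cr^{Kd}\le|H|\le Cr^{d/K}$. As $r\to0$, the maps $H(rz)/H(r)$ have subsequential limits $\hat\phi^{\,d}$, with $\hat\phi$ a quasiconformal homeomorphism of $\mathbb C$ fixing $0$. We call these limits *blow-ups*.

A point is *critical* if the local degree there is at least $2$.

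**Lemma 3.** *Consider a two-dimensional real vector space of $K$-quasiregular maps near $0$, which vanish at $0$ and are real on $\mathbb R$. It contains an element $H_*\neq0$ such that, for some $\varepsilon>0$ and every element $H\notin\mathbb RH_*$,*

$$H_*(z)/H(z)=O(|z|^\varepsilon).$$

*All such $H$ have the same local degree $d$, and $H_*$ has local degree $d_*>d$.*

*Proof.* Non-zero elements have isolated zeros. The ratio of two independent elements, restricted to small $r>0$, therefore eventually avoids any given real value. It is real and continuous, so it has a limit in $[-\infty,\infty]$. We can thus choose a basis with $q(r)=H_*(r)/H(r)\to0$.

On $|z|=r$ we have $|H_*/H|\asymp|q(r)|$. By Rouché's theorem, all elements outside $\mathbb RH_*$ have the same degree $d$. For small $r$, the map $H_*-q(r)H$ has exactly $d_*$ zeros in a fixed small disc. It has $d$ zeros at $0$ and another at $r$, so $d_*>d$.

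Next, $|q(r')|\le C|q(r)|$ for small $r'<r$. Otherwise some $H_*-cH$ would have $d_*$ zeros in $|z|<r'$ and only $d$ zeros in $|z|<r$.

If there is a $j>1$ with $|q(r/j)|\le|q(r)|/2$ for all small $r$, the lemma follows. If not, choose $r_j\to0$ with $|q(r_j/j)|>|q(r_j)|/2$, and blow up $H$ and $H_*$ along $r_j$. The limits have degrees $d$ and $d_*$, so they span a space satisfying our hypotheses. The modulus of their ratio is bounded above and below on $(0,1]$. By the first two paragraphs they have the same degree, a contradiction. ∎

### 4.2. The spectral curve

Start from a regular solution. Glue $\overline U_1\setminus J_1$ to $\overline U_2\setminus J_2$ by $\xi_1$. This gives an annulus $\Omega$ with meromorphic functions $x_1,x_2$ and $s=s_1(x_1)=s_2(x_2)$, which satisfy $x_1+x_2=1+\lambda s$.

Along each $J_i$, attach a sheet $\Sigma_i=\widehat{\mathbb C}\setminus J_i$ with coordinate $x_i$, gluing opposite sides of the cuts. Call the seam $\Gamma_i$. The result is a sphere with a real structure. We choose its coordinate $z$ so that the points at infinity of $\Sigma_1,\Sigma_2,\Omega$ are $-1,1,\infty$ respectively. The points $e_i\in\Gamma_i$ over $\gamma_i$ then satisfy $-1<e_1<e_2<1$. A superscript $+$ will denote intersection with the upper half-plane.

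Call a continuous function *admissible* if it is holomorphic on $\Omega$ and has the form $L_i\circ(\text{holomorphic})$ on $\Sigma_i$. Admissible functions form a real vector space.

They are also $K$-quasiregular, with $K=\max_i1/k_i$. Indeed, suppose $v=L_iw$ on a real interval of the $x_i$-plane, with $v$ holomorphic above it and $w$ below. Put $w^*(x)=\overline{w(\bar x)}$. On the interval,

$$v+w^*\ \text{is real},\qquad v-k_iw^*\ \text{is imaginary}.\tag{4.1}$$

By reflection, $v$ and $w$ extend analytically across it. The function is therefore Lipschitz across the seams, away from finitely many removable points.

On $\Omega$ set $X_i=x_i$ and $S=s$. On $\Sigma_i$ set

$$X_i=L_i(x_i/k_i),\qquad S=\frac{X_i}{h_in_i}-L_i\big(W_i(x_i)\big),\qquad X_{\bar\imath}=1+\lambda S-X_i.\tag{4.2}$$

These functions are continuous across the seams. To check this, put $w=W_i(x\mp\mathrm i0)$. Then (3.5) gives

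$$f_i(x)+W_i(x\pm\mathrm i0)=\frac{x}{h_in_i}-\frac{w+\bar w}{n_i}+\bar w=\frac{x}{h_in_i}-L_iw.$$

Thus $X_1,X_2,S$ are admissible away from their poles, and

$$|\operatorname{Im}X_{\bar\imath}|=\pi\lambda\,\rho_i(x_i)\quad\text{on }\Gamma_i.\tag{4.3}$$

Since $\lambda<h_in_i$, each $X_i$ has three simple poles, at $-1,1,\infty$. Reading off their signs from (4.2), we get

$$X_1=R_1\circ\phi_1,\qquad X_2=-R_2\circ\phi_2,\qquad R_i(z)=\frac{\alpha_i}{z+1}+\frac{\beta_i}{z-1}+\delta_iz+\tau_i,\tag{4.4}$$

with $\alpha_i,\beta_i,\delta_i>0$ and $\tau_i$ real. The $\phi_i$ are $K$-quasiconformal, commute with conjugation and fix $-1,1,\infty$. In this sense $(X_1,X_2)$ is a deformed cubic curve.

The function $S$ has degree $2$, vanishes at $\infty$, and tends to $+\infty$ at both ends of $(-1,1)$. It has exactly one critical point in this interval, its minimum.

The formula

$$\operatorname{Im}R_i=\operatorname{Im}z\,\Big(\delta_i-\frac{\alpha_i}{|z+1|^2}-\frac{\beta_i}{|z-1|^2}\Big)\tag{4.5}$$

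describes the regions. The function $R_i'$ is strictly concave on $(-1,1)$ and vanishes somewhere there. So $X_i$ has two critical points in this interval, counted with multiplicity, which we call $e_i$ and $e_i'$.

The set where the bracket in (4.5) is negative consists of two Jordan domains, around $-1$ and $1$. Hence $\operatorname{Im}X_i$ has three nodal domains in the upper half-plane. The closure of each is mapped homeomorphically onto a closed half-plane. One of them is $\Sigma_i^+$.

We have $\operatorname{Im}X_1<0$ on $\Sigma_1^+$ and $\operatorname{Im}X_2>0$ on $\Sigma_2^+$. On $\Gamma_2^+$, approached from $\Omega$, we therefore have $\operatorname{Im}X_1=\lambda\operatorname{Im}W_2(x_2-\mathrm i0)\ge0$. The maximum principle, and the symmetric argument, give

$$\operatorname{Im}X_1>0>\operatorname{Im}X_2\quad\text{on }\Omega^+.\tag{4.6}$$

So both $X_i$ are injective on $\overline{\Omega^+}$, and

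$$e_2'\le e_1\le e_2\le e_1'.\tag{4.7}$$

### 4.3. Deformations

Fix a regular solution. Let $\mathcal B$ be the Banach space of pairs $(f_1,f_2)$ that are continuous on $\overline U_i$, holomorphic inside and zero at infinity.

For nearby $(f,t)$, the equations (3.7) determine $J_i$ and $W_i$ analytically. Indeed, the Jacobian of the two endpoint conditions is a non-zero multiple of $M_i(\gamma_i^-)M_i(\gamma_i)$. Choose counterclockwise contours $C_i'\subset U_i$ close to $C_i$, and define

$$\mathcal T(f,t)_{\bar\imath}(y)=\frac1{2\pi\mathrm i}\oint_{C_i'}\frac{s_i\,d\xi_i}{y-\xi_i}.$$

The curve $\xi_i(C_i')$ lies outside $\overline U_{\bar\imath}$. So $\mathcal T$ is analytic and its derivative $D_f\mathcal T$ is compact. Regular solutions are fixed points, by (3.4) and Cauchy's formula.

**Lemma 4.** *The operator $1-D_f\mathcal T$ is invertible. Along a family of regular solutions there is an admissible function on the upper half-plane of the form*

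$$Z=r_1\log(1+\phi)-r_2\log(1-\phi),$$

*with $\phi$ normalized like the $\phi_i$, such that*

$$\operatorname{Im}Z=\pi N_i(x_i)\ \text{ on }\Gamma_i^+,\qquad N_i(x):=\partial_t\int_x^\infty\rho_i.\tag{4.8}$$

*In particular $0\le N_i\le\max(r_1,r_2)$.*

*Proof.* Let dots denote a real solution of the linearized fixed-point equation, and put $\eta_i=\dot s_i\,dx_i$. Since $\dot s_1\,d\xi_1-\dot\xi_1\,ds_1=-\eta_1$, integration by parts gives

$$\dot f_2(y)=\frac1{2\pi\mathrm i}\oint\frac{-\eta_1}{y-x_2}.$$

By Cauchy's formula, the same identity holds with $\eta_2$ in place of $-\eta_1$. So $\eta_1+\eta_2$ extends holomorphically to the complement of $\overline U_2$ in the $x_2$-plane. Symmetrically, it extends to the complement of $\overline U_1$ in the $x_1$-plane.

These two complements, glued by $\xi_1$, form a sphere. On it the form $\eta_1+\eta_2$ has at most one simple pole, at infinity, so it vanishes.

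We obtain a form $\eta_1=-\eta_2$ on $\Omega$. Continue its primitive by $-L_1\int\dot W_1dx_1$ on $\Sigma_1^+$, and by $L_2\int\dot W_2dx_2$ on $\Sigma_2^+$. By the linearization of (3.5), this defines an admissible function $Z$ on the upper half-plane.

Its imaginary part is bounded, and constant on each of the three real arcs between the poles. Normalize it to vanish on $(-1,1)$. On $\Gamma_i^+$ it equals the variation of $\pi\int_{x_i}^\infty\rho_i$. Its values on $(-\infty,-1)$ and $(1,\infty)$ are therefore $\pi\dot u_1$ and $\pi\dot u_2$. Writing $Z=g\circ\phi$, the bounded harmonic function $\operatorname{Im}g$ is determined by these values.

If $\dot t=0$, then $Z$ is constant, so $\dot W_i=\dot f_i=0$. The Fredholm alternative gives invertibility. If $\dot t=1$, we get the stated formula after adding a real constant. ∎

### 4.4. Limits of spectral curves

Consider a sequence of solutions from Section 3.3 whose parameters converge in $\mathcal P\times(0,\infty)$.

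**Lemma 5.** *Along a subsequence, all the data in (4.4) converge, and the limits of $\alpha_i,\beta_i,\delta_i$ are positive.*

*Proof.* We may assume that the $\phi_i$ converge. Suppose that the largest modulus $\Lambda$ of the eight coefficients tends to infinity. Extract limits $\hat X_i,\hat S$ of $X_i/\Lambda,S/\Lambda$ away from the three poles. Then $(\hat X_1,\hat X_2)\neq0$ and $\hat X_1+\hat X_2=\lambda\hat S$.

The curve $\Gamma_1$ separates $-1$ from $1$ and $\infty$, and $|X_1|\le1$ on it. If $\hat X_1$ had a pole at $-1$, these curves would stay away from $-1$. They would then accumulate on a non-trivial continuum of zeros of $\hat X_1$, which is impossible. So $\hat X_1$ has no pole at $-1$, and likewise $\hat X_2$ has none at $1$.

By (4.2), the function $S-X_1/(h_1n_1)$ has no pole at $-1$ and vanishes there. Both properties pass to the limit, by the maximum principle and normality. The same applies to $S-X_2/(h_2n_2)$ at $1$, and to $S$ at $\infty$.

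Thus $\hat S$ has no poles, and $\hat S=0$. Then $\hat X_1=-\hat X_2$ vanishes at $\pm1$ and has at most one simple pole. It is therefore zero, a contradiction. So the coefficients are bounded.

The critical points of $R_1$ lie at distance at least $\varepsilon=\sqrt{\alpha_1/\delta_1}$ from $-1$. Hence

$$|J_1|\le R_1(-1+\varepsilon)-R_1(-1-\varepsilon)\le4\sqrt{\alpha_1\delta_1}.$$

By (3.8), $\alpha_1$ and $\delta_1$ stay away from $0$. So do $\beta_2$ and $\delta_2$, by symmetry. The other two poles persist by (4.2), since $\lambda<h_in_i$. ∎

We call the result a *limit curve*. By (4.5), the regions $\Sigma_i$ and the seams $\Gamma_i$ converge. We let $\Omega$ be the complement of the closures of the limit regions. Admissibility and (4.2)–(4.7) pass to the limit, and the densities converge uniformly.

By (3.8) and (4.3), $X_{\bar\imath}$ is non-real at the non-real points of $\Gamma_i$. The seams can therefore meet only at a point $e_1=e_2$. Away from that point, $x_i$ is still holomorphic across $\Gamma_i$, so admissible functions are still $K$-quasiregular.

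The equalities $e_2'=e_1$ and $e_2=e_1'$ cannot both hold. If they did with $e_1<e_2$, then $X_1$ and $X_2$ would have two common critical points, and by Lemma 3 so would $S$. If they did with $e_1=e_2$, both $X_i$ would have local degree $3$ there, and $S$ would have local degree at least $3$. Both conclusions are false.

So either all inequalities in (4.7) are strict, or the curve has one of five *singular types*:

| type | order of the critical points |
|---|---|
| $\mathcal O_1$ | $e_2'=e_1<e_2<e_1'$ |
| $\mathcal C_1$ | $e_2'=e_1=e_2<e_1'$ |
| $\mathcal D$ | $e_2'<e_1=e_2<e_1'$ |
| $\mathcal C_2$ | $e_2'<e_1=e_2=e_1'$ |
| $\mathcal O_2$ | $e_2'<e_1<e_2=e_1'$ |

Suppose that $e_1<e_2$. Then $\Omega$ is an annulus on which both $x_i$ are injective. The function $f_i=S\circ x_i^{-1}-W_i$ is holomorphic on $x_i(\Omega)$. By (4.2) it is continuous across $J_i$, hence holomorphic there, and it satisfies (3.5). So the representation in (R1) holds with $M_i$ holomorphic. To obtain (R2), map $\Omega$ onto a round annulus and take the concentric circle through the point $z=\infty$.

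By (3.8), $M_i$ can vanish on $J_i$ only at $\gamma_i$, and only to first order. On the real axis of $\Sigma_i$ we have

$$X_{\bar\imath}-X_{\bar\imath}(e_i)=\tfrac12\lambda k_iM_i(\gamma_i)\sqrt{|J_i|(x_i-\gamma_i)}+O(x_i-\gamma_i).$$

By Lemma 3, $M_i(\gamma_i)=0$ exactly when $X_{\bar\imath}$ is critical at $e_i$. Thus strict inequalities in (4.7) give a regular solution. Type $\mathcal O_i$ gives, with positive constants,

$$\rho_i(\gamma_i-y)\sim c\,y^{3/2},\qquad \rho_{\bar\imath}(\gamma_{\bar\imath}-y)\sim c'y^{1/2}.\tag{4.9}$$

### 4.5. The curve degenerates at $T$

Every limit curve obtained along a sequence $t_j\uparrow T$ is singular.

Indeed, suppose that one is regular. The functions $S\circ x_i^{-1}$ converge near $C_i$, so by the maximum principle the pairs $f(t_j)$ converge in its space $\mathcal B$. By Lemma 4 and the implicit function theorem, they eventually lie on an analytic branch of fixed points of $\mathcal T$ defined around $T$.

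The identity (3.4) holds at the $t_j$, hence on the whole branch. The remaining conditions of regularity are open, with $C_2=\xi_1(C_1)$. By local uniqueness at $t_j$ and analyticity, this branch continues our family beyond $T$. This contradicts the definition of $T$.

## 5. Critical points

Fix a limit curve at $T$. Its densities have moments $F_{i,\ell}(T)$. Since $|\gamma_i^-|<\gamma_i$, Laplace's method turns $\rho_i(\gamma_i-y)\sim c\,y^\nu$ into $F_{i,\ell}\sim c'\gamma_i^\ell\ell^{-1-\nu}$. Regular variation of index $\nu$ gives the same result up to a factor $\ell^{o(1)}$.

### 5.1. Non-generic critical points

Assume type $\mathcal C_1$. Type $\mathcal C_2$ is symmetric. Translate $z$ so that $e_1=e_2=0$. The functions $Y_i=\gamma_i-X_i$ have zeros of degrees $2$ and $3$ at $0$, for $i=1$ and $i=2$ respectively.

Near $0$, the upper half-plane consists of $\Sigma_1^+,\Omega^+,\Sigma_2^+$, from left to right. Define holomorphic functions on each of these regions by

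$$(a_1,a_2)=\begin{cases}(\gamma_1-x_1,\ L_1^{-1}Y_2)&\text{on }\Sigma_1^+,\\ (Y_1,\ Y_2)&\text{on }\Omega^+,\\ (L_2^{-1}Y_1,\ \gamma_2-x_2)&\text{on }\Sigma_2^+.\end{cases}$$

Write $L$ for $L_1$, the identity and $L_2$ on the three regions. Along $\Gamma_i$, the function $a_i$ is real and continuous, and $La_{\bar\imath}$ is continuous. It follows that

$$H=Lb,\quad\text{where } b=\int a_2\,da_1,\qquad\text{and}\qquad \tilde H=L(a_1a_2)$$

are both admissible, for suitable constants of integration. The exponent will come from applying Lemma 3 to these two functions.

**$H$ has a limit at $0$.** On $\Sigma_1^+$, $b$ is a primitive of a bounded function of $a_1$ in a half-disc, so it has a limit. On $\Sigma_2^+$, the same holds by writing $b=a_1a_2-\int a_1\,da_2$.

On $\overline{\Omega^+}$, the coordinate $a_1$ is injective with values in the closed lower half-plane. Each point of $\Omega^+$ near $0$ is therefore joined to a seam by an arc of a small circle $|a_1|=\text{const}$. Such arcs also join $\Gamma_1$ to $\Gamma_2$. The variation of $b$ along them tends to $0$.

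So $H$ has a single limit, which we set equal to $0$. Now $H$ and $\tilde H$ are real on the real axis. They extend by reflection to quasiregular maps around $0$.

**Existence of a power law.** On the negative real axis,

$$\tilde H/H=\frac{d\log|b|}{d\log|a_1|}.$$

By the Hölder bounds of Section 4.1, $\log|b|/\log|a_1|$ stays between two positive constants. Hence $\tilde H/H$ tends neither to $0$ nor to $\pm\infty$. Lemma 3 gives a real number $\theta>-1$ such that, uniformly in the three regions,

$$a_1a_2=\big(1+\theta+O(|z|^\varepsilon)\big)\,b.\tag{5.1}$$

This also holds, trivially, if $H$ and $\tilde H$ are proportional.

The error is bounded by a positive power of either $|a_i|$. Integrating $d\log b=(a_1a_2/b)\,d\log a_1$ along rays and circles gives

$$a_2\sim B_1a_1^{\theta}\quad\text{on }\overline{\Sigma_1^+},\qquad B_1\neq0.$$

Since $a_2\to0$, we have $\theta>0$. The same computation for $a_1a_2-b=\int a_1\,da_2$ gives

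$$a_1\sim B_2a_2^{1/\theta}\quad\text{on }\overline{\Sigma_2^+},\qquad B_2\neq0.$$

Finally, integrating along the circular arcs in $\Omega^+$ shows that

$$\log a_2-\theta\log a_1\ \text{ varies by }o(1)\text{ along each arc.}\tag{5.2}$$

**Matching the angles.** Take $\arg Y_2=-\pi$ on the positive real axis. Then $\arg Y_2=0$ on $\Gamma_2^+$, and by (4.6) it lies in $[0,\pi]$ on $\Gamma_1^+$. Since $Y_2$ has degree $3$, it equals $2\pi$ on the negative real axis.

From the negative real axis to $\Gamma_1^+$, $\arg a_1$ decreases from $\pi$ to $0$. So $\arg a_2\to2\pi-\pi\theta$ on the $\Sigma_1$ side of $\Gamma_1^+$. In particular $1\le\theta\le2$. On the $\Omega$ side we obtain

$$\arg a_1=0,\qquad \arg a_2\to A_1(2\pi-\pi\theta)\qquad\text{on }\Gamma_1^+.$$

Since $Y_1$ has degree $2$, we have $\arg Y_1=-\pi$ on the positive real axis. From there to $\Gamma_2^+$, $\arg a_2$ increases by $\pi$. So $\arg a_1\to-\pi+\pi/\theta$ on the $\Sigma_2$ side of $\Gamma_2^+$. On the $\Omega$ side we obtain

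$$\arg a_2=0,\qquad \arg a_1\to-A_2(\pi-\pi/\theta)=-\omega\qquad\text{on }\Gamma_2^+.$$

The imaginary part of (5.2) now gives $A_1(2\pi-\pi\theta)=\theta\omega$. This is (2.1), so $\theta=\theta(n_1,n_2)$.

We have also shown that $a_2\sim B(e^{\mathrm i\omega}a_1)^\theta$ in $\Omega^+$, with $B>0$. By (4.3),

$$\rho_1(\gamma_1-y)\sim\frac{B\sin\theta\omega}{\pi\lambda}\,y^{\theta},\qquad \rho_2(\gamma_2-y)\sim\frac{\sin\omega}{\pi\lambda B^{1/\theta}}\,y^{1/\theta}.\tag{5.3}$$

Both constants are positive.

### 5.2. The intermediate phase

Assume type $\mathcal D$. Both $X_i$ have a local minimum of degree $2$ at $e_1=e_2$. By Lemma 3, there is a $c>0$ such that $Y=Y_2-cY_1$ is $o(Y_1)$ and has local degree at least $3$. This degree is exactly $3$, since $Y$ has at most three poles.

Take a simultaneous blow-up of $Y_1,Y_2,Y$. The first two have the same limit, so $\Omega$ disappears. The plane becomes the union of two copies of $\mathbb C\setminus\mathbb R_-$, glued along opposite sides of their cuts. Their coordinate $\zeta$ is the rescaled $x_i-\gamma_i$. The blow-up of $Y$ has the form $L_iw_i(\zeta)$ on the $i$-th copy.

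As in (4.1), $w_1+w_2$ is real on the cut and $k_1w_1-k_2w_2$ is imaginary there. Both grow at most polynomially. The first is therefore a polynomial in $\zeta$, and the second is $\sqrt\zeta$ times a polynomial. So $w_1$ and $w_2$ are polynomials in $\sqrt\zeta$ containing the same monomials.

A dominant term $\zeta^{j/2}$, at $0$ or at infinity, gives winding number $j$. The blow-up of $Y$ has winding number $3$ on every circle around $0$. So each $w_i$ is a non-zero real multiple of $\zeta^{3/2}$.

This holds for every blow-up. By (4.3), both $\rho_i(\gamma_i-y)$ are regularly varying with index $3/2$.

### 5.3. Volumes and the radius of convergence

Pass to a subsequence along which the map $\phi$ of Lemma 4 converges. Then (4.8) holds in the limit, and $Z$ extends by reflection to an admissible local homeomorphism at $e_i$. By monotone convergence,

$$\partial_tF_{i,\ell}(T)=r_i(\gamma_i^-)^\ell+\int_{J_i}\ell x^{\ell-1}N_i(x)\,dx.\tag{5.4}$$

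We find the behavior of $N_i$ by blowing up $Z-Z(e_i)$.

**Types $\mathcal D$ and $\mathcal O_i$.** In type $\mathcal D$, the argument of Section 5.2 applies with winding number $1$. It shows that $N_i(\gamma_i-y)$ is regularly varying with index $1/2$. The same argument applies at $e_i$ in type $\mathcal O_i$, with $\Omega$ as the second sheet and $1$ in place of $k_{\bar\imath}$.

**Type $\mathcal C_1$.** The power laws of Section 5.1 become exact in a blow-up. The coordinate $\log a_1$, continued to $\Sigma_2^+$ as $\theta^{-1}\log a_2+\text{const}$, maps the upper half-plane onto a horizontal strip. The strip has three layers, of widths $\pi$, $\omega$ and $\pi/\theta$.

The blow-up of $\operatorname{Im}Z$ is a positive solution of $\operatorname{div}(k\nabla v)=0$, where $k=k_1,1,k_2$ in the three layers. It vanishes on the sides of the strip and tends to $0$ at its left end. Expand it in the transverse Dirichlet eigenfunctions $v_j$. The coefficients are multiples of $e^{p_j\sigma}$, where $\sigma$ is the horizontal coordinate and $0<p_1<p_2<\cdots$.

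Since $|v_j|\le C_jv_1$ and the solution is positive, each coefficient is bounded by a multiple of the first, for all $\sigma$. Only the first mode survives. Matching sines across the interfaces, $p_1$ is characterized by

$$A_1(\pi p_1)+p_1\omega+A_2(\pi p_1/\theta)=\pi.$$

For $p_1=\theta-1$, the three terms equal $\pi-\theta\omega$, $(\theta-1)\omega$ and $\omega$, by (2.1). So this is the solution. Hence $N_1(\gamma_1-y)$ and $N_2(\gamma_2-y)$ are regularly varying, with indices $\theta-1$ and $1-1/\theta$.

By (5.4), an index $p$ gives $\partial_tF_{i,\ell}=\gamma_i^\ell\ell^{-p+o(1)}$. The mean number of vertices, $m_{i,\ell}=t\,\partial_tF_{i,\ell}/F_{i,\ell}$, therefore behaves at $T$ as stated in part 3 of the theorem.

**Identification of $T$.** We can now show that $T=t_c$. Suppose that all $F_{i,\ell}$ are finite at some $t'>T$. By (3.1) with $\ell=0$ and (3.2), $F_{i,\ell}(t')$ is bounded in $\ell$. Jensen's inequality gives

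$$(t'/T)^{m_{i,\ell}}\le F_{i,\ell}(t')/F_{i,\ell}(T)\le C^\ell,$$

so $m_{i,\ell}=O(\ell)$. But in each singular type, one color has $m_{i,\ell}=\ell^{2+o(1)}$. This is a contradiction.

The five types have distinct pairs of exponents. So the type depends only on the point of $\mathcal P$, and not on the chosen limit curve. This defines the five sets and proves the table, together with parts 2 and 3 of the theorem.

### 5.4. Existence of the transitions

Let $p_j\to p$ in $\mathcal P$. Approximate a singular curve at $p_j$ by a regular one at some $t_j<t_c(p_j)$, with errors tending to $0$. By (3.6), (3.8) and Lemma 5, we may assume that $t_j\to t_*>0$ and that the curves converge. The limit is singular, and it inherits any equality in (4.7) that holds for all the singular curves.

The series $F_{i,\ell}(p_j,\cdot)$ have non-negative coefficients that are continuous in $p_j$, and they are bounded at $t_j$. So they converge to $F_{i,\ell}(p,t)$ for $t<t_*$, and $t_*\le t_c(p)$. They are also uniformly Lipschitz in $t$, by Lemma 4.

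The moments of the limit curve are therefore $F_{i,\ell}(p,t_*)$. One of its edge exponents differs from $1/2$, so $t_*=t_c(p)$. It follows that the three sets

$$\mathcal O_1\cup\mathcal C_1,\qquad \mathcal C_1\cup\mathcal D\cup\mathcal C_2,\qquad \mathcal C_2\cup\mathcal O_2,$$

each defined by one equality in (4.7), are closed. Hence $\mathcal O_1,\mathcal D,\mathcal O_2$ are open. A path from $\mathcal O_1$ to $\mathcal O_2$ that missed $\mathcal C_1$, $\mathcal D$ or $\mathcal C_2$ would split into two disjoint non-empty closed sets, which is impossible.

It remains to find points of $\mathcal O_1$. Suppose that $h_1\ge h_2$ and that the type is not $\mathcal O_1$. Both $X_i$ are then critical at $e_2$. By Lemma 3 so is $S$, and therefore $S(e_2)\le S(e_1)$.

For a regular solution, evaluating at $\gamma_i$ gives

$$S(e_i)=f_i+W_i,\qquad n_if_i+2W_i=\gamma_i/h_i,\qquad f_i\ge0,\qquad W_i\ge u_i/\gamma_i.$$

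Thus $S(e_1)\le1/h_1$, while $S(e_2)$ is at least both $\gamma_2/(2h_2)$ and $u_2/\gamma_2$. These bounds pass to the limit and give

$$\frac{u_2}{2h_2}\le S(e_2)^2\le S(e_1)^2\le\frac1{h_1^2}.$$

Since $u_2\ge cr_2/h_1$ by (3.6), the ratio $h_1/h_2$ is bounded. So large $h_1/h_2$ forces type $\mathcal O_1$. Symmetrically, large $h_2/h_1$ forces type $\mathcal O_2$. This completes the proof of the theorem. ∎

## 6. Conclusion

The nested loop approach remains effective when interactions between loops make its equations non-linear. With a ridge interaction, the two colors acquire different exponents, and these depend on $n_1$ and $n_2$ separately through (1.1).

The perimeter and volume exponents on $\mathcal C_1$ are those expected from Liouville quantum gravity with $\gamma^2=4/\theta$, that is, central charge $1-6(\theta-1)^2/\theta$. We have not proved such a scaling limit. In its support, the second equation of (1.1) coincides with the formula of Miller, Sheffield and Werner [16] for randomly colored conformal loop ensembles. The correspondence, in their notation, is $\kappa=4/\theta$, $p=1/n_2$ and $\pi(\rho+2)/2=\pi/\theta-\omega$.

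Two further questions remain open. We have shown that the sets $\mathcal C_i$ separate the phases, but not that they are smooth hypersurfaces. We also expect (1.1) to hold for $n_2>2$ and $n_1n_2<4$, now with $\omega>\pi/2$. In that range $L_2$ reverses orientation, so our counting of zeros does not apply.
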